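\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{co}{Corollary}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Minimal Lagrangian torus bundles in degenerating K\"ahler-Einstein manifolds and uniqueness of the vanishing torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary stable degeneration of canonically polarized manifolds, we show that every compact minimal Lagrangian in a toric stratum of the central fibre lifts to a minimal Lagrangian torus bundle in the nearby K\"ahler-Einstein manifolds. When the stratum is a point, the resulting torus is the only compact minimal Lagrangian in a fixed neighborhood, and it minimizes volume there. One-dimensional strata produce arbitrarily many minimal Lagrangian tori.
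\end{abstract}

\section{Introduction}
Let $(X,\omega)$ be a K\"ahler-Einstein manifold with ${\rm Ric}(\omega)=-\omega$. A compact minimal Lagrangian in $X$ is strictly stable \cite{O} and persists when the K\"ahler-Einstein structure is deformed \cite{Le,LP}. Examples are hard to find. The familiar ones are real loci, submanifolds of products of curves (see \cite{LMN}), and the vanishing tori of Ruan \cite{R1,R3}. We study the last phenomenon in the following setting.

\begin{de}
A {\bf stable degeneration} is a flat projective family $\pi:\X\to B$ over a disc, smooth of relative dimension $n$ over $t\ne0$, such that $\X$ is normal, $X_0$ is reduced, $(\X,X_0)$ is log canonical, and $K_{\X/B}$ is $\mathbb Q$-Cartier and ample.

A point of $X_0$ is {\bf toric} if the germ of $\pi$ there is isomorphic to the germ at $(0,o)$ of
\[
\C^d\times A_\sigma\to\C,\qquad (w,z)\mapsto z^{m_0}.
\]
Here $A_\sigma$ is an affine toric variety with fixed point $o$, and $\sigma$ is the cone over a lattice polytope of dimension $k=n-d$ in $\{m_0=1\}$. We denote the interior of this polytope by $P\subset\R^k$. A {\bf stratum} is a connected component of the set of toric points with a given $d$. A stratum with $d=0$ is a {\bf maximal degeneracy point}.
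\end{de}

Every projective degeneration of canonically polarized manifolds has a stable model after a base change \cite{K2}. We write $\omega_t$ for the K\"ahler-Einstein metric of $X_t$ and put $\tau=-\log|t|^2$.

The main theorem of \cite{R1} gives a family of minimal Lagrangian tori converging to a maximal degeneracy point. It rests on the approximate metrics of \cite{R2}, which require {\em every} point of $X_0$ to be toric, with simplicial fans. When every point is toric and $\X$ is $\mathbb Q$-factorial, Zhang \cite{Z} identified the limit of $\omega_t$ at such a point. It is given by the Cheng-Yau solution $u$ of
\[
\det D^2u=e^u\ \text{ on }P,\qquad u|_{\partial P}=+\infty.
\]

We remove these hypotheses and treat strata of every dimension. Each stratum $V$ carries a canonical K\"ahler-Einstein metric $\omega_V$, in general incomplete (section 4). Our main result is the following.

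\medskip\noindent{\bf Theorem \ref{lift}} {\it Let $V$ be a stratum of dimension $n-k$, $k\ge1$, in a stable degeneration. Let $\Sigma$ be a compact immersed minimal Lagrangian in $(V,\omega_V)$. For small $t\neq0$ there is a smooth family of compact immersed minimal Lagrangians $L_t$ in $(X_t,\omega_t)$ converging to $\Sigma$. Each $L_t$ is a $T^k$-bundle over $\Sigma$, it is embedded if $\Sigma$ is, and}
\begin{equation}\label{vol}
\Vol(L_t)=(1+o(1))\,(2\sqrt2\,\pi/\tau)^k\,e^{\frac12\min u}\,\Vol(\Sigma).
\end{equation}

No condition is imposed at the other points of $X_0$, not even on $\bar V\setminus V$. The case where $V$ is a point (with $\Vol(\Sigma)=1$) contains Ruan's theorem. In that case we obtain a complete description.

\medskip\noindent{\bf Theorem \ref{unique}} {\it A maximal degeneracy point of a stable degeneration has a neighborhood $U\subset\X$ with the following properties for all small $t\ne0$. Every compact connected immersed minimal Lagrangian in $U\cap X_t$ is a cover of the torus $L_t$. Moreover $L_t$ is the unique cycle of least volume in its homology class in $U\cap X_t$.}

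\medskip
Tori also appear in degenerations that have no maximal degeneracy point.

\medskip\noindent{\bf Corollary \ref{many}} {\it If $n\ge2$ and $X_0$ has a one-dimensional stratum, then the number of immersed minimal Lagrangian tori in $X_t$ with distinct images tends to infinity as $t\to0$. This holds for every stable degeneration of surfaces with non-normal central fibre.}

\medskip
It is natural to hope for an embedded minimal Lagrangian torus at every zero-dimensional log canonical centre whose dual complex has dimension $n$, toric or not. An example at the end of section 6 shows that this is false. We do not know whether such a point always carries a minimal Lagrangian of some other kind.

Section 2 contains a deformation result that allows collapsing. In section 3 we prove a lower bound for the K\"ahler-Einstein potential on an arbitrary stable degeneration. It replaces the approximate metrics of \cite{R2}. Earlier lower bounds, in terms of a single defining function and in part for the limit variety, are due to Song \cite{So}, Di Nezza, Guedj and Guenancia \cite{DGG} and Tang \cite{T}. What we need is the exact contribution of each dimension of stratum, uniformly in $t$. Section 4 determines the limit of $\omega_t$ along a stratum, and sections 5 and 6 prove the theorems. The idea of deforming the orbit of least volume in a toric model is Ruan's. The use of Savin's theorem on unwrapped torus fibres is taken from Y.~Li \cite{Li}.

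\section{Deformation of almost minimal Lagrangians}
We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\langle\alpha\rangle=\sqrt{-1}\alpha\wedge\bar\alpha$ and $\omega=g(J\cdot,\cdot)$. The first lemma is a perturbative version, in any dimension, of a theorem of Wolfson \cite{W} on surfaces. Its proof uses the Maslov form, as in \cite{LP}.

\begin{lm}\label{lag}
Let $L^n$ be a compact immersed minimal submanifold of $(X^n,\omega)$, where ${\rm Ric}(\omega)=-\omega$. Let $A$ be its second fundamental form and $\varpi=\omega|_L$. If $|\varpi|(1+|A|)$ is everywhere less than a dimensional constant, then $\varpi=0$.
\end{lm}
\begin{pf}
$L$ is totally real, so a local orthonormal frame $e_i$ of $TL$ is a complex frame of $TX|_L$. Let $\gamma$ be the imaginary part of the connection form of $\det TX$ in this frame. It is globally defined, and $d\gamma=-{\rm Ric}(\omega)|_L=\varpi$.

Compute at a point where $\nabla^Le_i=0$, and write $A_{ij}=\sum_l(p^l_{ij}+q^l_{ij}J)e_l$. Since $A_{ij}$ is normal, $|p|\le C|\varpi||A|$. Hence
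\[
\gamma(e_j)=\sum_iq^i_{ij}=\sum_i\omega(e_i,A_{ij})+O(|\varpi|^2|A|).
\]
Minimality gives $d^*\varpi(e_j)=-\sum_i\omega(e_i,A_{ij})$. Thus $\varpi+dd^*\varpi=dQ$ with $|Q|\le C|\varpi|^2|A|$. Pairing with $\varpi$ gives
\[
\|\varpi\|_{L^2}^2\le\tfrac14\|Q\|_{L^2}^2\le C\sup(|\varpi||A|)^2\,\|\varpi\|_{L^2}^2,
\]
and the lemma follows.
\end{pf}

Consider a smooth family of immersions $\iota_t:L^0_t\to X_t$ of compact $n$-manifolds. Suppose each point of $L_t^0$ is the centre of a local diffeomorphism $\kappa'$ from the unit ball of $\R^n$ to $L^0_t$, with $\iota_t\kappa'=\kappa f$. Here $\kappa$ is a local biholomorphism from the unit ball of $\C^n$ to $X_t$, and $f(0)=0$. We assume:
\begin{itemize}
\item[(a)] As $t\to0$, the pairs $(\kappa^*\omega_t,f)$ are precompact in $C^\infty$, and each limit consists of a K\"ahler metric and a minimal Lagrangian embedding.
\item[(b)] The maps $\kappa'$ are at most $C/\Vol(L^0_t)$ to one.
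\end{itemize}
Norms are taken in these charts.

\begin{prop}\label{ift}
For small $t$, there is a smooth family of minimal Lagrangians $L_t$ which are normal graphs over $L_t^0$ of sections tending to $0$ in $C^\infty$.
\end{prop}
\begin{pf}
Identify normal vector fields with 1-forms by $\omega_t$. The minimal submanifold equation for a small normal graph becomes $\mathcal H_t(\beta)=0$, where $\mathcal H_t:C^{2,\alpha}\to C^\alpha$ has uniformly bounded second derivative near $0$. The Jacobi operator of a minimal Lagrangian is $\Delta+1$, with $\Delta=dd^*+d^*d$ \cite{O}. So by (a), $\mathcal H_t(0)\to0$, and $D\mathcal H_t(0)$ differs from $\Delta+1$ by an operator whose norm tends to $0$.

If $(\Delta+1)\beta=\beta'$, then $\|\beta\|^2_{L^2}\le\Vol(L^0_t)\sup|\beta'|^2$. By (b), the $L^2$ norm of $\kappa'^*\beta$ is at most $C\sup|\beta'|$. Interior Schauder estimates then bound $(\Delta+1)^{-1}:C^\alpha\to C^{2,\alpha}$ uniformly in $t$.

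The contraction principle gives a unique small solution of $\mathcal H_t(\beta)=0$. It depends smoothly on $t$, and it tends to $0$ in $C^\infty$ by elliptic regularity. Its graph is Lagrangian by (a) and lemma \ref{lag}.
\end{pf}

\section{Lower bound for the K\"ahler-Einstein potential}
Embed $\X$ by sections $\Omega_i$ of $qK_{\X/B}$. Put $\mu_t=(\sum|\Omega_i|^2)^{1/q}|_{X_t}$, and let $\hat\omega$ be $1/q$ times the Fubini-Study form. Then
\[
\omega_t=\hat\omega+dd^c\varphi_t,\qquad \omega_t^n/n!=e^{\varphi_t}\mu_t .
\]
For local holomorphic functions $f_i$ on $\X$, the form $(df_1\wedge\dots\wedge df_n\wedge dt)^{q}$ is a section of $qK_\X$, by normality. Hence $\hat\omega^n\le C\mu_t$, and the maximum principle gives
\begin{equation}\label{up}
\varphi_t\le C.
\end{equation}
Below, a {\em section} is a section of a positive power of $\mathcal O(1)$, measured with the Fubini-Study norm.

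\medskip\noindent{\bf Algebraic charts.} Regard $\X$ as a projective scheme over $\C\{t\}$. By Artin approximation \cite[Corollary 2.6]{A}, each toric point has an affine \'etale neighborhood $\U$ with an \'etale map $(w,z)$ to the toric model, such that $z^{m_0}=t$. Consequently the toric points form a Zariski open subset of $X_0$, and the strata are finitely many smooth quasi-projective varieties.

Fix finitely many charts $\U$ whose closed strata $S=\{z=o\}$ together cover all toric points. By Zariski's main theorem, we may assume that $\U=\{s_\U\ne0\}$ for a section $s_\U$ on a normal finite cover $\X'\to\X$. Let $G$ be a finite set of generators of the semigroup of monomials on $A_\sigma$.

Take a log resolution $Y\to\X'$ of $\{t=0\}\cup\{s_\U=0\}$ which over $\U$ is given by a regular subdivision of $\sigma$. (The functorial resolution of $\{t=0\}$ has this property, being equivariant; continue with blow-ups over $\{s_\U=0\}$.) Each maximal cone of the subdivision gives a stratum $\tilde S$ of the boundary of $Y$, which is a normal crossing compactification of $S$. Since $(\X,X_0)$ is log canonical, the forms $\Omega_i\wedge(dt/t)^q$ have at most logarithmic poles on $Y$. Taking residues, we get:
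\begin{equation}\label{res}
{\rm Res}_S\,\Omega_i\ \text{ has at most logarithmic poles along }\tilde S\setminus S.
\end{equation}

For $-1\le j\le n-1$, let $Z_j\subset X_0$ be the union of the non-toric points and the strata of dimension at most $j$. It is Zariski closed. Put $r_j^2=\sum|s|^2$, summed over finitely many sections of one degree whose common zero set is $Z_j$. Taking products, we arrange that $r_j\le r_{j-1}\le1/e$. Each $\log r_j$ is $C\hat\omega$-plurisubharmonic.

\begin{lm}\label{frame}
There are an integer $N$ and a finite set $\mathcal A$ of sections of norm at most $1$, each defined on a finite cover of $\X$, with the following property. For small $t$, each $p\in X_t$ has an unramified preimage on one of these covers, and there are $g_j=a_j/b_j$, $0\le j\le n-1$, with $a_j,b_j\in\mathcal A$, such that at this preimage
\[
|a_j|,\,|b_j|\ge r_j^N,\qquad \mu_t\le N\,\langle d\log g_0\rangle\wedge\dots\wedge\langle d\log g_{n-1}\rangle .
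\]
\end{lm}
\begin{pf}
We choose three finite collections of functions.
\begin{itemize}
\item[(i)] Cover a log resolution of $(\X,X_0)$, isomorphic to $\X$ over $t\neq0$, by Zariski open sets. On each, choose a frame $d\log g_0,\dots,d\log g_{n-1}$ of the relative logarithmic cotangent bundle, where the $g_j$ are units off the central fibre.
\item[(ii)] Cover each $\tilde S$ by Zariski open sets. On each, choose a frame $d\log g_0,\dots,d\log g_{d-1}$ of the logarithmic cotangent bundle, where the $g_j$ are units on $S$. Extend the $g_j$, Zariski locally along $S$, to units on $\U$.
\item[(iii)] Take the monomials $z^m$, $m\in G$, on each $\U$.
\end{itemize}
Write the units in (i) and (ii), Zariski locally, as quotients of non-vanishing sections. Write each $z^m$ as a section divided by a power of $s_\U$. Let $\mathcal A$ consist of the finitely many numerators and denominators, rescaled.

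If the lemma is false, there are $p_\nu\in X_{t_\nu}$, $t_\nu\to0$, at which it fails with $N=\nu$. Fix a non-principal ultrafilter. We show that the conclusion holds with a fixed $N$ for almost all $\nu$, which is a contradiction.

Put $r=r_{-1}(p_\nu)$. Call a sequence of numbers {\em moderate} if it is bounded by $r^{-N}$ for some $N$, and {\em negligible} if it is bounded by $r^N$ for every $N$. The ultrapower of $\C$ is an algebraically closed field. The moderate sequences form a valuation ring $\mathcal O$ in it, which is therefore strictly henselian. Its maximal ideal consists of the negligible sequences. Let $\mathbb F$ be the residue field.

The $p_\nu$ define an $\mathcal O$-point of $\X$, with reduction $\bar p\in\X(\mathbb F)$. A section vanishes at $\bar p$ exactly when its norm at $p_\nu$ is negligible. In particular $\bar p\notin Z_{-1}$.

Suppose first that $t_\nu$ is not negligible. Use a frame (i) defined at the limit of the $p_\nu$ on the resolution. Its numerators and denominators can be chosen non-zero at $\bar p$, so they are at least $r^N\ge r_j^N$. The bound for $\mu_t$ is the log canonical condition.

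Suppose now that $t_\nu$ is negligible. Then $\bar p$ lifts to the closed stratum $S$ of a chart $\U$. By the henselian property the $\mathcal O$-point lifts as well. So the $p_\nu$ lift to points of $\U$ at which all regular functions are moderate and $s_\U$ is not negligible. The bounded sequences give a valuation ring of $\mathbb F$, along which $\bar p$ specializes to a complex point of $\tilde S$. Take $g_0,\dots,g_{d-1}$ from a frame (ii) at this point, with numerators and denominators non-zero at $\bar p$. These again are at least $r^N$.

Choose $m_1,\dots,m_k\in G$ successively, so that
\begin{equation}\label{greedy}
|z^{m_l}|=\max\{|z^m|:\ m\in G\setminus E_l\},\qquad E_l={\rm span}(m_0,\dots,m_{l-1}),
\end{equation}
and put $g_{d+l-1}=z^{m_l}$. The common zeros of the $z^m$, $m\in G\setminus E_l$, are the orbits corresponding to faces of $\sigma^\vee$ contained in $E_l$. Such a face is proper, so its span misses the interior point $m_0$, and its dimension is at most $l-1$. Hence these common zeros lie over $Z_{d+l-1}$. By the Nullstellensatz on $\U$, we have $r_{d+l-1}^N\le r^{-N}|z^{m_l}|$ for some $N$. Since $r_{d+l-1}\le r$, this gives the required lower bounds.

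Finally, $\bigwedge_jd\log g_j$ generates the relative canonical bundle at $\bar p$. Thus $\Omega_i=h_i(\bigwedge_jd\log g_j)^q$ with $h_i$ regular at $\bar p$. By (\ref{res}), $h_i|_S$ is regular at the chosen point of $\tilde S$. So $h_i(\bar p)$ is bounded, and hence so is $h_i(p_\nu)$.
\end{pf}

\begin{prop}\label{low}
On every stable degeneration, there is a constant $C$ such that for small $t\ne0$
\[
\varphi_t\ \ge\ -2\sum_{j=0}^{n-1}\log\log(1/r_j)-C\qquad\text{on }X_t.
\]
\end{prop}
\begin{pf}
For $a\in\mathcal A$ and $T\geq1$,
\[
dd^c|a|^{2/T}\ge T^{-2}|a|^{2/T}\langle\partial\log|a|^2\rangle-CT^{-1}\hat\omega.
\]
Let ${\rm Tr}$ denote the sum over the fibres of a finite cover, with multiplicities. It preserves continuity and plurisubharmonicity. For $T_0,\dots,T_{n-1}\ge T_*$ put
\[
\psi=\sum_{j}\sum_{a\in\mathcal A}{\rm Tr}\,|a|^{2/T_j}+\sum_j\frac N{T_j}\log r_j^2 .
\]
The double sum is non-negative and bounded independently of the $T_j$.

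Let $p$ be a minimum point of $\varphi_t-\psi$ on $X_t$, and take $a_j,b_j$ from lemma \ref{frame}. Near $p$, write $\psi=\psi_1+\psi_2$, where $\psi_1=\sum_j(|a_j|^{2/T_j}+|b_j|^{2/T_j})$ is evaluated on the chosen sheet. Then $\psi_1$ is smooth and $\psi_2$ is $(C/T_*)\hat\omega$-plurisubharmonic. Up to a constant, $\varphi_t-\psi_1$ touches $\psi_2$ from above at $p$. Also $d\log g_j=\partial\log|a_j|^2-\partial\log|b_j|^2$. So, if $T_*$ is a large fixed number, we have at $p$
\[
\omega_t\ge\tfrac12\sum_jT_j^{-2}r_j^{2N/T_j}\langle d\log g_j\rangle .
\]
Taking top powers gives $(\varphi_t-\psi)(p)\ge-2\sum\log T_j-C$. Therefore, on all of $X_t$,
\[
\varphi_t\ge\sum_j\Big(\frac N{T_j}\log r_j^2-2\log T_j\Big)-C,
\]
with $C$ independent of the $T_j$. At a given point, choose $T_j=T_*\log(1/r_j)$.
\end{pf}

\section{The K\"ahler-Einstein metric along a stratum}
We use two analytic results.

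Cheng and Yau \cite{CY} proved that a bounded convex domain $Q\subset\R^k$ carries a unique smooth strictly convex solution $u_Q$ of $\det D^2u=e^u$ tending to $+\infty$ at $\partial Q$, and that its Hessian metric is complete. By the maximum principle, $u_Q$ decreases when $Q$ grows. Also $u_{\lambda Q}(x)=u_Q(x/\lambda)-2k\log\lambda$. We write $u=u_P$ and place the origin at its minimum point.

Savin's theorem \cite[Theorem 1.1]{Sa}, combined with Schauder estimates, gives the following. Let $F$ range over a $C^\infty$-compact family of strictly plurisubharmonic solutions of
\begin{equation}\label{ma}
\det(F_{i\bar j})=e^F
\end{equation}
on a ball. Given $l$ and $\eta$, any strictly plurisubharmonic solution that is sufficiently $C^0$-close to $F$ is $\eta$-close to it in $C^l$ on a smaller ball.

\medskip\noindent{\bf The metric on a stratum.} Fix a stratum $V$ of dimension $d=n-k$, $k\ge1$. Let $\tilde V\to\bar V$ be a log resolution obtained by blow-ups outside $V$, and let $s_i$ define the components of $\tilde V\setminus V$. We can choose $c_i>0$ and Hermitian metrics such that
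\[
\rho=\sum c_i\log|s_i|^2\le0
\]
and $\hat\omega+dd^c\rho$ extends from $V$ to a K\"ahler form on $\tilde V$.

The residues of the $\Omega_i$, which are defined up to sign, give a volume form $\mu_V=(\sum|{\rm Res}\,\Omega_i|^2)^{1/q}$ on $V$. They identify the pull-back of $K_{\X/B}$ with $K_{\tilde V}+D$, where $D$ is supported on $\tilde V\setminus V$. By (\ref{res}), the coefficients of $D$ are at most $1$. The class $K_{\tilde V}+D$ is semi-positive and big, and its ample locus contains $V$.

In this situation, Berman and Guenancia \cite[Theorem C]{BG} give a unique $\hat\omega$-plurisubharmonic function $\varphi_V$ on $\tilde V$ of full Monge-Amp\`ere mass, smooth on $V$, such that
\[
\omega_V=\hat\omega+dd^c\varphi_V,\qquad\omega_V^d/d!=e^{\varphi_V}\mu_V .
\]
If $V$ is a point, then $\varphi_V=-\log\mu_V$ and $\rho=0$.

\begin{lm}\label{phiV}
For every $\epsilon>0$, we have $\epsilon\rho-C_\epsilon\le\varphi_V\le C$.
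\end{lm}
\begin{pf}
The upper bound holds for any quasi-plurisubharmonic function. For $\delta\ll\epsilon<1$, the function $\psi=\epsilon\rho+\delta\sum|s_i|^{2\delta}-C_\epsilon$ is $\hat\omega$-plurisubharmonic. Its Monge-Amp\`ere measure is at least a multiple of $\prod|s_i|^{2\delta-2}$ times a smooth volume form. So it is at least $e^\psi\mu_V$ when $C_\epsilon$ is large. The comparison principle \cite[Corollary 2.3]{BEGZ}, applied to $\varphi_V$ and $\max(\varphi_V,\psi)$, gives $\int_{\{\varphi_V<\psi\}}(e^\psi-e^{\varphi_V})\mu_V\le0$. Hence $\psi\le\varphi_V$.
\end{pf}

\noindent{\bf Coordinates on the neck.} In a toric chart along $V$, complete $m_0$ to a basis of the lattice. This gives monomial coordinates $z_1,\dots,z_k$ on $X_t$. Put
\[
\zeta_i=-\tau^{-1}\log z_i+{\rm const},\qquad x=\zeta+\bar\zeta,\qquad\theta={\rm Im}\,\zeta,
\]
where the real constant accounts for our choice of origin in $P$. Then $|z^m|^2=e^{-\tau\ell_m(x)}$ with $\ell_m$ affine, and $P=\{\ell_m>0,\ m\in G\}$. We use $(w,\zeta)$ as coordinates on a covering space, in which $\theta$ has period $2\pi/\tau$. When $x$ stays in a compact subset of $P$, the monomials $z^m$, $m\in G$, are exponentially small. Hence
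\begin{equation}\label{bg}
\hat\omega\to\hat\omega|_V,\qquad\tau^{-2k}\mu_t\to\mu_V\wedge\langle d\zeta_1\rangle\wedge\dots\wedge\langle d\zeta_k\rangle
\end{equation}
in $C^\infty$, uniformly in $\theta$.

The monomials of two toric charts agree up to units and a lattice automorphism of $P$. Such automorphisms form a finite group that preserves $u$. They define a flat bundle $\mathcal P\to V$ with fibre $P$. The local maps $(w,x)$ to $\mathcal P$ agree on overlaps up to $O(1/\tau)$, with all derivatives. Over any compact subset of $\mathcal P$, a partition of unity therefore patches them to a $T^k$-bundle $\Pi_t$, whose total space lies in $X_t$, with $\Pi_t=(w,x)+O(1/\tau)$ in every chart. Its monodromy is isotopic to that of $\mathcal P$. We regard functions on $\mathcal P$ as functions on $X_t$ through $\Pi_t$.

Put $\Phi_t=\varphi_t+2k\log\tau$. Let $F_t$ be the logarithm of the density of $\omega_t^n/n!$ in the coordinates $(w,\zeta)$. It solves (\ref{ma}). Comparison with the complete solution on a ball bounds $F_t$ from above. So $\Phi_t$ is bounded above over each compact subset of $\mathcal P$. We need this bound to be uniform along $V$.

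\begin{lm}\label{upV}
For $\lambda<1$ there is $C_\lambda$ such that, over each compact subset of $\{x\in\lambda P\}\subset\mathcal P$, we have $\Phi_t\le C_\lambda$ for all sufficiently small $t$.
\end{lm}
\begin{pf}
Take an algebraic chart whose stratum $S$ lies over $V$, and a maximal cone of the subdivision, with compactification $\tilde S\subset Y$. Cover $\tilde S$ by finitely many closed unit polydiscs in $Y$, with coordinates $(y_0,\dots,y_k,v,v')$ such that
\[
\tilde S=\{y=0\},\qquad \tilde S\setminus S=\{\textstyle\prod v_j=0\},\qquad t=y^\alpha v^\beta,\quad\alpha_i>0,\ \beta_j\ge0.
\]
Let $h$ be a smooth potential for $\hat\omega$ on such a polydisc. Fix $v'$, and let $\Psi$ be the maximum of $\varphi_t+h$ over the points of $Y_t$ with given $|y_i|$ and $|v_j|$. It is a convex function of the $\log|y_i|$ and $\log|v_j|$, and $\Psi\le C$ by (\ref{up}).

Restrict $x$ to a compact subset of the open simplex in $P$ cut out by our cone. Then all the $-\log|y_i|$ are comparable to $\tau$. Where all $|v_j|=1$, we are over a fixed compact subset of $\mathcal P$, so $\Psi\le-2k\log\tau+C$.

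Now take a point with $\delta\le|v_j|\le1$. In logarithmic coordinates, consider the segment that starts at the point with the same $|y_1|,\dots,|y_k|$ and all $|v_j|=1$, and ends at the given point. It can be prolonged inside the polydisc by a factor $c_\delta\tau$. Convexity gives
\[
\Psi\le-2k\log\tau+C+O_\delta(\tau^{-1}\log\tau)
\]
at the given point, with $C$ independent of $\delta$. This proves the bound for $x$ in compact subsets of the open simplices.

The set $\lambda\bar P$ lies in the interior of the convex hull of finitely many points of these simplices. In a toric chart, for fixed $w$, the maximum over $\theta$ of $\varphi_t$ plus a potential of $\hat\omega$ is convex in $x$. That potential has oscillation $o(1)$ for fixed $w$. The lemma follows.
\end{pf}

\begin{theorem}\label{conv}
Over compact subsets of $\mathcal P$, we have $\Phi_t\to\varphi_V+u$ and $\omega_t\to\omega_V+dd^cu$ in $C^\infty$ in the coordinates $(w,\zeta)$.
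\end{theorem}
\begin{pf}
We use the \L ojasiewicz inequality three times. First, $\log(1/r_j)\le C\tau$ on $X_t$ for all $j$. Second, $\log(1/r_j)\le C(1-\rho)$ on $V$ for $j<d$. Third, $\log(1/r_d)\le C_T(1+\tau\dist(x,\partial P))$ over $\{\rho\ge-T\}$. So proposition \ref{low} gives, over any compact subset of $\mathcal P$ and for small $t$,
\begin{align}
\Phi_t&\ge-2d\log(1-\rho)-C,\label{l1}\\
\Phi_t&\ge-2\log\dist(x,\partial P)-C_T\qquad\text{where }\rho\ge-T.\label{l2}
\end{align}
The constants do not depend on the compact subset.

For small $\epsilon>0$ put
\[
f^-=(1-\epsilon)\varphi_V+\epsilon\rho+u_{(1+\epsilon)P},\qquad f^+=(1+\epsilon)\varphi_V-\epsilon\rho+u_{(1-\epsilon)P}.
\]
Since $\hat\omega+dd^c\rho\ge0$ on $V$,
\begin{align*}
\hat\omega|_V+dd^cf^-&\ge(1-\epsilon)\omega_V+dd^cu_{(1+\epsilon)P},\\
\hat\omega|_V+dd^cf^+&\le(1+\epsilon)\omega_V+dd^cu_{(1-\epsilon)P}.
\end{align*}
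We also have $\rho\le\varphi_V+C$. Hence, relative to the limit volume form in (\ref{bg}), the first form on the right has volume density at least $e^{f^--C\epsilon}$, and the second has density at most $e^{f^++C\epsilon}$. It follows that $\Phi_t-f^-\ge-C\epsilon-o(1)$ at an interior minimum of this difference. Likewise $\Phi_t-f^+\le C\epsilon+o(1)$ at an interior maximum.

Consider the compact regions $\{\rho\ge-T,\ x\in\lambda\bar P\}$. For $f^-$, first choose $T$ large. Then $\Phi_t\ge f^-$ on $\{\rho=-T\}$ by (\ref{l1}), since $f^-\le C_\epsilon-\epsilon T$ there. Next choose $\lambda$ close to $1$. Then $\Phi_t\ge f^-$ on the rest of the boundary by (\ref{l2}).

For $f^+$, lemma \ref{phiV} gives $f^+\ge-\epsilon\rho/2+u_{(1-\epsilon)P}-C_\epsilon$. So by lemma \ref{upV}, $\Phi_t\le f^+$ on the boundary when $T$ is large and $\lambda<1-\epsilon$ is close to $1-\epsilon$.

Thus $f^--C\epsilon-o(1)\le\Phi_t\le f^++C\epsilon+o(1)$ locally uniformly. Letting $\epsilon\to0$ proves $C^0$ convergence. Savin's theorem, applied to $F_t$, gives smooth convergence.
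\end{pf}

\section{Minimal Lagrangian torus bundles}
\begin{theorem}\label{lift}
Let $V$ be a stratum of dimension $n-k$, $k\ge1$, in a stable degeneration. Let $\Sigma$ be a compact immersed minimal Lagrangian in $(V,\omega_V)$. For small $t\neq0$ there is a smooth family of compact immersed minimal Lagrangians $L_t$ in $(X_t,\omega_t)$ converging to $\Sigma$. Each $L_t$ is a $T^k$-bundle over $\Sigma$, it is embedded if $\Sigma$ is, and its volume is given by (\ref{vol}).
\end{theorem}
\begin{pf}
Map $\Sigma$ to the section $\{x=0\}$ of $\mathcal P$, and let $L^0_t$ be the pull-back of the bundle $\Pi_t$. In the coordinates $(w,\zeta)$, it converges smoothly to $\Sigma\times\{x=0\}$.

By theorem \ref{conv}, the limit metric is the product of $\omega_V$ and
\[
2u_{ij}(d\,{\rm Re}\,\zeta_i\,d\,{\rm Re}\,\zeta_j+d\theta_id\theta_j).
\]
In the second factor, the orbits $\{x={\rm const}\}$ are Lagrangian, with volume density $2^{k/2}e^{u(x)/2}$. This density is critical at $x=0$, so that orbit is minimal. Hence condition (a) of section 2 holds.

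Since $\theta$ has period $2\pi/\tau$, the volume of $L^0_t$ is given by (\ref{vol}), and a coordinate ball covers each point at most $C\tau^k$ times. This is condition (b). Proposition \ref{ift} now gives $L_t$, with the same volume asymptotics. If $\Sigma$ is embedded, then in each chart the whole preimage of $L_t$ is a small graph over $\Sigma\times\{x=0\}$. So $L_t$ is embedded.
\end{pf}

\begin{co}\label{many}
If $n\ge2$ and $X_0$ has a one-dimensional stratum, then the number of immersed minimal Lagrangian tori in $X_t$ with distinct images tends to infinity as $t\to0$. This holds for every stable degeneration of surfaces with non-normal central fibre.
\end{co}
\begin{pf}
A non-normal $X_0$ has normal crossings in codimension one. At a general point of its double locus, $\X$ is given by $z_1z_2=t^m$. So the second assertion follows from the first.

Let $V$ be a one-dimensional stratum. Each closed geodesic in $V$ lifts by theorem \ref{lift} to a torus bundle over a circle with finite monodromy, and a finite cover of this bundle is a torus. Distinct geodesics give distinct images for small $t$. It therefore suffices to find infinitely many closed geodesics in $V$.

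Choose a flag of strata descending to $V$. Starting from $(\X,X_0)$, repeatedly normalize the next member of the flag and apply adjunction. Adjunction preserves log canonicity and the set of coefficients $\{1-1/m:\ m=1,2,\dots,\infty\}$ \cite[Chapters 16, 17]{K1}. We arrive at a smooth curve, finite over $\bar V$, with a boundary having these coefficients. By the uniqueness in \cite{BG}, the pull-back of $\omega_V$ is the corresponding hyperbolic orbifold metric of finite area. So we must find infinitely many closed geodesics on this orbifold that avoid a given finite set.

Let $\Gamma$ be a Schottky subgroup of the orbifold group. Both its orbit points in a ball of radius $T$ and its primitive closed geodesics of length at most $T$ number $e^{(\delta+o(1))T}$, where $\delta>0$ \cite{La}. Modulo $\Gamma$, only finitely many points $p$ in the convex hull of its limit set lie over the finite set.

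Suppose that $\gamma\in\Gamma$ has length at most $T$ and that its axis passes through $p$. Let $p'$ be the midpoint of $p$ and $\gamma p$, so that $\gamma^{-1}p'$ is the reflection of $p'$ in $p$. Choose $g\in\Gamma$ with $\dist(gp,p')\le C$. Then $\gamma^{-1}gp$ is within $2C$ of the reflection of $gp$. So each $g$ arises from boundedly many $\gamma$. Since $\dist(p,gp)\le T/2+C$, there are at most $e^{(\delta/2+o(1))T}$ such $\gamma$.

Hence infinitely many closed geodesics of $\Gamma$ avoid the finite set. The convex core is compact, so only finitely many of them have any given image in $V$.
\end{pf}

\section{The minimal Lagrangian torus at a maximal degeneracy point}
Now let $V=\{O\}$, and fix one toric chart. We need to control $\omega_t$ up to the boundary of $P$.

For $x\in P$, choose $m_1,\dots,m_n$ as in (\ref{greedy}), and put $D_l=\ell_{m_l}(x)$. Then $D_1\le\dots\le D_n$, and $D_1$ is comparable to $\dist(x,\partial P)$. By {\em box coordinates} at $x$ we mean the affine functions $\ell_{m_l}/D_l$ and their complexifications. Write $u_i=\partial u/\partial x_i$.

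\begin{lm}\label{box}
For $0\le\lambda\le1$,
\begin{equation}\label{bx}
u_{(1+\lambda)P}(x)\le-2\sum_l\log(D_l+\lambda)+C.
\end{equation}
On a ball of fixed size in box coordinates, $u+2\sum\log D_l$ is uniformly convex and bounded with all its derivatives. Moreover $|\nabla u(x)|\ge c|x|/D_1$.
\end{lm}
\begin{pf}
Consider the box $\{y:|\ell_{m_l}(y)-D_l|<c(D_l+\lambda),\ 1\le l\le n\}$. Given $m\in G$ outside the span of $m_0$, let $l$ be least with $m\in{\rm span}(m_0,\dots,m_l)$. Then $\ell_m(x)\ge D_l$, and $\ell_m$ varies by at most $Cc(D_l+\lambda)$ on the box. So for small $c$ the box lies in
\[
(1+\lambda)P=\{\ell_m>-\lambda\ell_m(0),\ m\in G\}.
\]
The Cheng-Yau function of a box is a sum of one-dimensional ones. Comparison with it gives (\ref{bx}), and also an upper bound for $u+2\sum\log D_l$ on a ball in box coordinates.

Each $\ell_m$ defines a holomorphic map from the complete tube over $P$ to a half plane. Yau's Schwarz lemma \cite{Y} gives $D^2u\ge c\,(d\ell_m/\ell_m)^2$. So in box coordinates the Hessian is bounded below. The equation then bounds the function from below and the Hessian from above. Evans-Krylov estimates bound the higher derivatives.

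If $D_1$ is small, take $\lambda$ in (\ref{bx}) to be a large fixed multiple of $D_1$. Then $u(x/(1+\lambda))\le u(x)-1$, so $|\nabla u(x)|\ge c/D_1$ by convexity. On compact subsets of $P$, the last assertion follows from strict convexity.
\end{pf}

In particular, $u_i$ and its derivatives in box coordinates are $O(1/D_1)$.

\begin{prop}\label{collar}
There is $R$ such that, for small $t$,
\[
u_{(1+R/\tau)P}\le F_t\le u_{(1-R/\tau)P}\qquad\text{on }\{x\in(1-R/\tau)P\}.
\]
Consequently, for each $\eta>0$ there is $R_\eta$ such that $F_t-u$ has $C^5$ norm at most $\eta$ in box coordinates, wherever $\tau D_1>R_\eta$.
\end{prop}
\begin{pf}
Choose $R_1$ so that $\{x\in(1-R_1/\tau)\bar P\}$ lies in a fixed compact part of the chart. The upper bound holds for $R\ge R_1$ by the maximum principle.

On the boundary of this region, $D_1$ is comparable to $1/\tau$. The product $z^{m_1}\cdots z^{m_l}$ vanishes on $Z_{l-1}$, since its exponents are linearly independent. By the \L ojasiewicz inequality, $\log(1/r_{l-1})\le C\tau D_l$. Proposition \ref{low} therefore gives $F_t\ge-2\sum\log D_l-C$ on the boundary. By (\ref{bx}), this is at least $u_{(1+R/\tau)P}$ when $R$ is large. The maximum principle extends the lower bound to the interior.

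Since $|\nabla u|\le C/D_1$, the two bounds give $|F_t-u|\le CR/(\tau D_1)$ when $\tau D_1$ is large. Lemma \ref{box} allows us to apply Savin's theorem uniformly.
\end{pf}

\begin{theorem}\label{unique}
A maximal degeneracy point of a stable degeneration has a neighborhood $U\subset\X$ with the following properties for all small $t\ne0$. Every compact connected immersed minimal Lagrangian in $U\cap X_t$ is a cover of the torus $L_t$. Moreover $L_t$ is the unique cycle of least volume in its homology class in $U\cap X_t$.
\end{theorem}
\begin{pf}
Take $U=\{|z^m|^2<e^{-R_\eta},\ m\in G\}$, with $\eta$ small. The torus $L_t$ is a graph $x=h_t(\theta)$, where $h_t\to0$ in $C^\infty$.

{\em Confinement.} For the model metric $dd^cu$, the $(1,0)$-gradient of $u_i$ is the holomorphic field $\partial/\partial\zeta_i$. So the Hessian of $u_i$ is $J$-invariant. Its trace on any Lagrangian plane $\Lambda$ is half its full trace, which gives
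\begin{equation}\label{kill}
\tr_\Lambda\nabla^2u_i=u^{jl}u_{jli}=u_i .
\end{equation}
(The $u_i$ are the canonical moment maps; compare \cite{G}.)

Let $L$ be a compact minimal Lagrangian in $U\cap X_t$. By (\ref{kill}) and proposition \ref{collar}, $\tr_{TL}\nabla^2u_i=u_i+O(\eta/D_1)$ for the metric $\omega_t$. By minimality, the left side is the Laplacian of $u_i$ on $L$. At a maximum of $\sum u_i^2$ on $L$ we therefore have $|\nabla u|\le C\eta/D_1$. By lemma \ref{box}, $|x|\le C\eta$ at that point. Hence $|\nabla u|\le C\eta$ on all of $L$, and for small $\eta$ we get $L\subset\{x\in\frac12P\}$.

{\em Uniqueness.} On this region put $f_i=u_i(x-h_t(\theta))$. These functions cut out $L_t$, and their differentials are uniformly independent. On the bundle of $\omega_t$-Lagrangian planes define
\[
E_i(p,\Lambda)=\tr_\Lambda\nabla^2f_i-f_i(p).
\]
By (\ref{kill}) and theorem \ref{conv}, $E_i\to0$ in $C^1$. Since $L_t$ is minimal, $E_i$ vanishes on the tangent planes of $L_t$. The distance from $(p,\Lambda)$ to the set of these planes is at most $C(|f|+|df|_\Lambda|)$. So $|E|\le o(1)(|f|+|df|_\Lambda|)$. On $L$ this gives, for small $t$,
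\[
\tfrac12\tr_{TL}\nabla^2|f|^2=|f|^2+|df|_{TL}|^2+f\cdot E\ge\tfrac12|f|^2 .
\]
By the maximum principle $f=0$ on $L$. Hence $L$ covers $L_t$.

{\em Minimization.} Parametrize $L_t$ by $\theta$, and fix a small $c_0>0$. In the model, the nearest point projection to $\{x=0\}$ is $\theta$, because the reflections $\theta\mapsto2\theta_0-\theta$ are isometries. So on $\{|x|\le2c_0\}$ the nearest point projection to $L_t$ converges smoothly to $\theta$. Using a cutoff, we obtain $\vartheta_t:U\cap X_t\to L_t$ which equals this projection for $|x|\le c_0$ and equals $\theta$ for $|x|\ge2c_0$.

The form $\Theta=\vartheta_t^*{\rm vol}_{L_t}$ is closed and decomposable. Its norm is $(1+O(\eta))e^{(u(0)-u)/2}$, which is less than $1$ for $|x|\ge c_0$ if $\eta$ is small. On $\{|x|\le c_0\}$ the norm converges in $C^2$ to $e^{(u(0)-u)/2}$, so it is strictly concave in $x$. Along $L_t$ it equals $1$, and its differential vanishes there because $L_t$ is minimal. Thus $|\Theta|<1$ off $L_t$.

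So $\Theta$ calibrates $L_t$. A homologous cycle of the same volume is supported on $L_t$, and therefore equals $L_t$.
\end{pf}

\noindent{\bf Example (a non-toric point without an embedded torus).} Consider the stable families of curves, of genus $3$ and $2$, given by
\[
C_t:\ v^2=(s-t)(s-1),\ \ y^2=(s+t)(s+1)(s^2-4),\qquad C'_t:\ y^2=(s^2-t)(s^4-1).
\]
Each acquires one node at $t=0$. Let $\gamma\subset C_t$ and $\gamma'\subset C'_t$ be the vanishing geodesics. The involution $\alpha:(v,y)\mapsto(-v,-y)$ acts freely on $C_t$ for $t\ne0$, and it rotates $\gamma$ by half a turn. The hyperelliptic involution $\beta$ of $C_t'$ reverses $\gamma'$.

On the total space of the product family, $(\alpha,\beta)$ has finitely many fixed points. So the surfaces $X_t=(C_t\times C'_t)/\langle(\alpha,\beta)\rangle$ form a stable degeneration. The image $O$ of the pair of nodes is a zero-dimensional log canonical centre with a two-dimensional dual complex.

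Take a compact connected minimal surface in a small neighborhood of $O$. It, or a double cover of it, lifts to the product of the two complete hyperbolic annuli with cores $\gamma$ and $\gamma'$. The function $\dist(\cdot,\gamma)^2+\dist(\cdot,\gamma')^2$ is convex on this product. So it is constant on the surface, and its Hessian vanishes on the tangent planes. Each summand has positive definite Hessian on its own factor wherever it is positive. If one summand were positive somewhere, the surface would therefore be immersed in a single copy of the other annulus, which is impossible for a compact surface.

So the surface covers $(\gamma\times\gamma')/\langle(\alpha,\beta)\rangle$, which is a Klein bottle. In particular, there is no embedded minimal torus near $O$.

\end{document}
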